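\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Mt}{\mathcal{M}^{trop}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\RGC}{\mathsf{RGC}}
\newcommand{\SRGC}{\mathsf{sRGC}}
\newcommand{\HGC}{\mathsf{HGC}}
\newcommand{\HOGC}{\mathsf{HOGC}}
\newcommand{\LB}{\mathcal{L}\mathit{ieb}}
\newcommand{\HoLB}{\mathcal{H}\mathit{olieb}}
\newcommand{\RGra}{\mathcal{RG}\mathit{ra}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\lon}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\sgn}{\mathit{sgn}}
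\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\title{Reeb graphs, moduli spaces of curves\\ and the Merkulov--Willwacher connecting homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov and Willwacher constructed two maps, an even one and an odd one, from the cohomology of Kontsevich's graph complexes to the cohomology of twisted ribbon graph complexes, and conjectured that both are injective. We determine both kernels. The even map is injective in every loop order $\geq 2$, and its kernel is spanned by the one-edge tadpole. The odd map is identically zero.

\smallskip

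The even case is deduced from a conjecture of Andersson, Willwacher and \v{Z}ivkovi\'c, which we also prove: the properadic map from oriented hairy graphs to ribbon graphs is the Chan--Galatius--Payne inclusion of the weight zero part of $H_c^\bu(\cM_{g,n})$. We realize this map on cellular cochains by sending a metric ribbon graph to the Reeb graph of its filtration by edge length.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{\bf Introduction}

\subsection{On two maps from ordinary to ribbon graph cohomology}
Let $\GC_d^2$ be Kontsevich's complex of connected graphs with at least bivalent vertices. Let $\RGC$ and $\RGC_{odd}$ be the ribbon graph complexes with skew-symmetrized and, respectively, symmetrized boundaries. Merkulov and Willwacher \cite{MW} used morphisms from Lie bialgebra properads to a properad of ribbon graphs to deform the vertex splitting differential $\delta$, into $\delta+\Delta_1$ on $\RGC$ and into $\delta+\Delta_3$ on $\RGC_{odd}$. Their main theorem places these complexes in a long exact sequence with a stable ribbon graph complex $\SRGC$,
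\begin{equation}\label{les}
\cdots\to H^p(\RGC,\delta+\Delta_1)\to H^p(\SRGC,\delta+\Delta_1)\to H^p(\GC_0^2)\stackrel{\rho}{\to} H^{p+1}(\RGC,\delta+\Delta_1)\to\cdots,
\end{equation}
and in an analogous odd sequence with connecting homomorphism
\[
\rho_{odd}: H^p(\GC_1^2)\lon H^{p+1}(\RGC_{odd},\delta+\Delta_3);
\]
see \cite[Theorems 1.3.2 and 6.2.1]{MW}. They conjectured that $\rho$ and $\rho_{odd}$ are injective. They proved that $\rho$ takes loop order $g$ to genus $g$ and has infinite-dimensional image \cite[Theorem 1.3.3]{MW}. All the classes shown there to have non-zero image are of loop order one.

\smallskip

Later Chan, Galatius and Payne \cite{CGP1,CGP2} identified even graph cohomology with the weight zero part $W_0H_c^\bu(\cM_{g,n})$. Their map comes from the Deligne--Mumford boundary, and its relation to $\rho$ is not apparent. Andersson, Willwacher and \v{Z}ivkovi\'c \cite{AWZ} (see also \cite{AZ}) extended the properadic map to labelled boundaries and conjectured that it agrees with the Chan--Galatius--Payne map. Kalugin \cite{Ka1} proved C\u{a}ld\u{a}raru's conjecture that the genus $g\geq 2$ part of $H^{\bu+1}(\RGC,\delta+\Delta_1)$ is $H_c^\bu(\cM_g)$. By \cite{CGP1} this gives an injection between the source and the target of $\rho$ in those genera, but it does not identify that injection with $\rho$. In \cite{Ka2} he reduced the injectivity of $\rho$ to a further conjecture about framed curves. To our knowledge the conjectures of \cite{MW} and \cite{AWZ} have remained open. This paper settles them.

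\subsection{From the weight zero cohomology to the kernels of $\rho$ and $\rho_{odd}$}
Write $L_r$ for the loop with $r$ bivalent vertices, so that $L_1$ is the tadpole.

\begin{theorem}\label{thm:even}
The kernel of $\rho$ is spanned by the class of $L_1$. In particular, $\rho$ is injective in every loop order $g\geq 2$. For such $g$ it remains injective after projection to the ribbon graphs with one boundary.
\end{theorem}

The exception is forced, because $L_1$ is sent to the involutivity relation, which holds for ribbon graphs. If tadpoles are excluded from $\GC_0^2$, as they often are, then $\rho$ is injective. For example, by \cite{W1}, the weight $g$ part of the Grothendieck--Teichm\"uller Lie algebra is embedded by $\rho$ into $H^{2g+1}(\RGC,\delta+\Delta_1)$.

\smallskip

The odd half of the conjecture is false.

\begin{theorem}\label{thm:odd}
The homomorphism $\rho_{odd}$ is zero.
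\end{theorem}

Inserting these results into the long exact sequences gives the counterpart, for the deformed differentials, of the splitting theorem \cite[Theorem 1.3.1]{MW}.

\begin{corollary}\label{cor:stable}
There are isomorphisms
\begin{align*}
H(\SRGC,\delta+\Delta_1)&\cong \K L_1\ \oplus\ H(\RGC,\delta+\Delta_1)/\mathrm{Im}\,\rho,
\qquad \mathrm{Im}\,\rho\cong \big(H(\GC_0^2)/\K L_1\big)[-1],\\
H(\SRGC_{odd},\delta+\Delta_3)&\cong H(\RGC_{odd},\delta+\Delta_3)\ \oplus\ H(\GC_1^2).
\end{align*}
\end{corollary}

Together with \cite{Ka1,CGP1}, Theorem \ref{thm:even} also shows that for $g\geq 2$ the genus $g$, degree $k+1$ part of the cokernel of $\rho$ has the dimension of $H^k_c(\cM_g)/W_0$.

\smallskip

Theorem \ref{thm:even} rests on a statement about labelled boundaries. Let $\RGC^{g,n}$, $\HGC^{g,n}$ and $\HOGC^{g,n}$ be the complexes of ribbon graphs, hairy graphs and oriented hairy graphs of genus $g$ with $n$ labelled boundaries or hairs. There is a square
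\begin{equation}\label{square}
\begin{array}{ccc}
H^k(\HOGC^{g,n}) & \stackrel{\psi}{\lon} & H^k(\RGC^{g,n})\\[1mm]
{\scriptstyle F}\big\downarrow{\scriptstyle\cong} && \big\downarrow{\scriptstyle\cong}\\[1mm]
H^k(\HGC^{g,n}) & \stackrel{\kappa}{\lon} & H_c^{k-n}(\cM_{g,n}),
\end{array}
\end{equation}
where $\psi$ is the properadic map, $F$ is the spanning forest map of \cite{AWZ}, and $\kappa$ is the Chan--Galatius--Payne map. We recall these in \S\S\ref{sec:complexes}--\ref{sec:oriented}. The next result is the conjecture stated in the introduction of \cite{AWZ}.

\begin{theorem}\label{thm:labelled}
Let $n\geq 1$ and $2g+n\geq 3$. The square \eqref{square} commutes, up to a conventional non-zero factor in each degree. Consequently, for $(g,n)\neq(1,1)$ the map $\psi$ is injective in cohomology and its image is $W_0H_c^{\bu-n}(\cM_{g,n})$.
\end{theorem}

\subsection{Some technical ingredients}

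(a) We show that oriented graphs with height functions form a subdivision of $\Mt_{g,n}\times\R^n$, and that $F$ is the subdivision map. The heights are recovered from distances to the legs. This is a tropical analogue of the Bowditch--Epstein decomposition of a surface by distances to its cusps \cite{BE}.

\smallskip

(b) Adding the edges of a metric ribbon graph in order of length builds a surface by handle attachments. Its Reeb graph is an oriented graph whose heights are logarithms of lengths. We prove that this defines a proper cellular map which induces $\psi$ on cochains.

\smallskip

(c) A length--area estimate shows that this map is properly homotopic to tropicalization by short hyperbolic geodesics. The latter map is taken from \cite[\S 7]{CGP1}. The principle that a curve degenerates along the boundaries of short subgraphs of its ribbon graph is classical \cite{Ko,Lo}.

\smallskip

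(d) In the odd case we show that the morphism defining $\Delta_3$ factors, up to gauge equivalence, through the properad of ordinary (even) Lie bialgebras. Results of \cite{AWZ} and of Turchin and Willwacher \cite{TW1} compute the corresponding deformation complex. Its cohomology vanishes in all the degrees which $\rho_{odd}$ can reach.

\subsection{Some notation}
We follow the conventions of \cite{MW}. The ground field $\K$ has characteristic zero. For a properad $\cP$, the space $\cP(n,v)$ consists of operations with $n$ outputs and $v$ inputs. The properad $\LB_{c,d}$ governs Lie bialgebras with cobracket of degree $1-c$ and bracket of degree $1-d$, and $\HoLB_{c,d}$ is its minimal resolution. In the ribbon graph properad $\RGra_d$ the outputs are boundaries and the inputs are vertices. The morphism $s:\LB_{d,d}\to\RGra_d$ of \cite[\S 4.2.3]{MW} sends the bracket to an edge and the cobracket to a loop. A graph is {\em oriented} if it is directed and has no directed cycles. Moduli spaces are coarse.

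\section{\bf Graph complexes and moduli spaces of curves}\label{sec:complexes}

In \S\S\ref{sec:complexes}--\ref{sec:reeb} we assume $n\geq 1$ and $2g+n\geq 3$ whenever a type $(g,n)$ is fixed.

\subsection{Cellular cochains}\label{sub:cells}
Our spaces $Z$ are locally compact and are glued from finitely many cells. Each cell is the quotient of an open convex cone, indexed by a graph, by the automorphism group of that graph. The union $Z_k$ of the cells of dimension $\leq k$ is closed. Oriented cones modulo isomorphisms span a complex computing Borel--Moore homology, and its dual computes $H_c^\bu(Z)$. We identify chains with cochains by the pairing $\langle G,G'\rangle$ which counts isomorphisms $G\to G'$ with signs. For this pairing vertex splitting is adjoint to edge contraction.

A proper map $f:Z\to Z'$ with $f(Z_k)\subset Z'_k$ for all $k$ is called {\em cellular}. It induces a map of these complexes, and $\langle G,f^*G'\rangle$ is a mapping degree. Namely, fix a generic point $y$ of the cone of $G'$, and count with signs the pairs consisting of a point $x$ of the cone of $G$ and an isomorphism $f(x)\cong y$.

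\subsection{Ribbon graphs}\label{sub:ribbon}
Let $\cR_{g,n}$ be the space of connected metric ribbon graphs of genus $g$ with $n$ labelled boundaries and at least trivalent vertices. The edges of a forest may shrink to length zero, and the forest is then contracted. Such a graph has at most $N:=6g-6+3n$ edges. The cellular cochain complex of $\cR_{g,n}$ is $\RGC^{g,n}$.

Attaching a half-infinite flat cylinder to each boundary gives a punctured Riemann surface $C$. By Strebel's theorem (see \cite{St,Ko,Lo}), $C$ and the perimeters $p=(p_1,\dots,p_n)$ of the boundaries define a homeomorphism
\begin{equation}\label{strebel}
\cR_{g,n}\cong \cM_{g,n}\times\R_{>0}^n,
\end{equation}
which lifts to Teichm\"uller space. This gives the right vertical arrow of \eqref{square}.

\subsection{Tropical curves and weight zero}\label{sub:trop}
Let $\Mt_{g,n}$ be the space of stable vertex-weighted metric graphs of genus $g$ with $n$ labelled legs. The curves with all weights zero form an open subset $\cM^{pure}_{g,n}$, and $\HGC^{g,n}$ is the cellular cochain complex of $\cM^{pure}_{g,n}\times\R^n$. By \cite{CGP2} (see also \cite[Theorem 1]{AWZ}) there are maps
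\begin{equation}\label{cgp}
H_c^\bu(\cM^{pure}_{g,n})\lon H_c^\bu(\Mt_{g,n})\stackrel{\cong}{\lon} W_0H^\bu_c(\cM_{g,n}).
\end{equation}
The first is extension by zero, and is an isomorphism for $(g,n)\neq(1,1)$. The second identifies cellular cochains with the weight zero row of Deligne's spectral sequence. The composite is $\kappa$.

A {\em weighted multicurve} on a punctured surface is a sum $\sum w_\ga\ga$, $w_\ga>0$, of disjoint, pairwise non-isotopic, essential non-peripheral simple closed curves. Its dual graph is a point of $\Mt_{g,n}$; the edge lengths are the $w_\ga$ and the vertex weights are the genera of the complementary pieces. Fix $\varepsilon>0$ so small that primitive closed geodesics of length $<\varepsilon$ on a complete hyperbolic surface are simple and disjoint. Following \cite[\S 7]{CGP1}, put
\[
\lambda:\cM_{g,n}\lon\Mt_{g,n},\qquad
\lambda(C)=\sum_{l_C(\ga)<\varepsilon}\log\big(\varepsilon/l_C(\ga)\big)\,\ga,
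\]
where $l_C$ is hyperbolic length. The next fact is outlined there; we include a proof.

\begin{lemma}\label{lem:lambda}
The map $\lambda$ is proper, and $\lambda^*$ is the second map in \eqref{cgp}, up to a sign in each degree.
\end{lemma}

\begin{proof}
Compactify $\Mt_{g,n}$ by allowing edges of infinite length, which we call nodes. Geodesic lengths extend continuously to $\overline\cM_{g,n}$, a node having length zero \cite{HK}. Hence $\lambda$ extends to a continuous map $\bar\lambda$ of the compactifications which matches nodes with nodes. In particular $\lambda$ is proper.

Let $Z$ be either compactification and $j:U\to Z$ its open part. Let $Z^{(p)}$ be the space of objects of $Z$ with an ordered $p$-tuple of distinct nodes. The projection $\pi_p:Z^{(p)}\to Z$ is proper with finite fibres. The sign-isotypic parts of the sheaves $\pi_{p*}\Q$, $p\geq 0$, form a complex. Its stalk at $z$ is the $\Aut(z)$-invariant part of the augmented cochain complex of the simplex spanned by the nodes of $z$. So the complex resolves $j_!\Q$, and we get a spectral sequence
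\[
E_1^{p,q}=H^q(Z^{(p)})^{\sgn}\ \Longrightarrow\ H_c^{p+q}(U).
\]
The map $\bar\lambda$ lifts to the spaces $Z^{(p)}$ and induces a morphism between the two spectral sequences. On both sides the components of $Z^{(p)}$ are indexed by stable graphs with $p$ ordered edges, so this morphism is the identity on the row $q=0$.

On the tropical side each component is contractible: shrink the unmarked edges to zero. Only the row $q=0$ is then present, and it is the cellular cochain complex of $\Mt_{g,n}$. On the algebraic side we have Deligne's spectral sequence \cite{De}, with $E_1^{p,q}$ pure of weight $q$. Thus $\lambda^*$ is its edge homomorphism $E_2^{p,0}\cong W_0H_c^p\subset H^p_c$.
\end{proof}

\subsection{Oriented graphs and the properadic maps}\label{sub:maps}
For a dg properad $\cP$ consider the convolution Lie algebra
\[
\fd_{c,d}(\cP)=\prod_{n,v\geq 1}\big(\cP(n,v)\otimes\sgn_n^{c}\otimes\sgn_v^{d}\big)^{\bS_n\times\bS_v}[c(1-n)+d(1-v)],
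\]
completed by genus. (The component $n=v=1$ is included, as it must be for $\RGC$ to compute the cohomology of moduli spaces.) A morphism $\HoLB_{c,d}\to\cP$ gives a Maurer--Cartan element $\pi$, and its deformation complex is $\fd_{c,d}(\cP)$ twisted by $\pi$.

The complex $\GC^{or}_{c+d+1}$ is spanned by connected oriented graphs with at least bivalent vertices and no {\em passing} vertices, that is, none with exactly one input and one output. A graph $\ga$ with $r$ vertices defines an $r$-linear operation on $\fd_{c,d}(\cP)$: place the arguments at the vertices and compose along the edges. This is a chain map from $\GC^{or}_{c+d+1}$ to the Chevalley--Eilenberg complex of the graded Lie algebra $\fd_{c,d}(\cP)$, natural in $\cP$. The canonical degree one map to the deformation complex is
\begin{equation}\label{Q}
\ga\longmapsto Q_\ga(\pi):=\tfrac1{r!}\,\ga(\pi,\dots,\pi).
\end{equation}
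In other words, one attaches input and output legs to $\ga$ in all ways and applies the morphism.

By \cite[Theorem 6.2.1, \S\S 7.2--7.3]{MW}, $\rho$ and $\rho_{odd}$ are the maps \eqref{Q} for $s:\LB_{0,0}\to\RGra_0$ and for $s^\Theta:\HoLB_{0,1}\to\RGra_1$, preceded by an isomorphism $H(\GC^2_{c+d})\cong H(\GC^{or}_{c+d+1})$ which preserves degree and loop order (cf.\ \cite{W2}). The choice of this isomorphism will play no role.

\smallskip

The complex $\HOGC^{g,n}$ is spanned by connected oriented graphs of loop order $g$ with $n$ labelled outgoing legs, subject to two conditions. Every vertex has an output, legs included. No vertex has $(\mathrm{in},\mathrm{out})$ equal to $(0,1)$ or $(1,1)$. The degree is the number of vertices, the vertices are ordered up to sign, and the differential splits vertices.

The map $\psi$ of \cite{AWZ} kills a graph $G$ unless all its vertices have $(\mathrm{in},\mathrm{out})$ equal to $(0,2)$, $(1,2)$ or $(2,1)$. In that case one attaches an input leg to each source, reads the resulting trivalent graph $\hat G$ as an element of $\LB_{0,0}$, and puts $\psi(G)=s(\hat G)$.

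\section{\bf Oriented graphs and height functions on tropical curves}\label{sec:oriented}

\subsection{The space $\cO_{g,n}$}
A {\em weighted oriented graph} of type $(g,n)$ is a connected oriented graph $G$ with $n$ labelled outgoing legs and weights $w:V(G)\to\Z_{\geq 0}$, such that $b_1(G)+\sum w(x)=g$ and every vertex has an output. Put
\[
\nu(x)=3w(x)+\mathrm{in}(x)+2\,\mathrm{out}(x)-3.
\]
We call $G$ {\em reduced} if $\nu>0$ at every vertex. This excludes exactly the weight zero vertices of types $(0,1)$ and $(1,1)$. Since $\sum\nu(x)=3g-3+2n$, there are finitely many reduced graphs.

A {\em height function} is a map $h:V(G)\to\R$ which strictly increases along edges. Height functions form an open convex cone $C_G\subset\R^{V(G)}$. For $h\in\overline{C}_G$, contract the {\em level} edges, those on which $h$ is constant, and give each new vertex the genus of its preimage as weight. This produces a weighted oriented graph with a height function. It is reduced if $G$ is, because $\nu$ is additive under contraction.

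Glue the closed cones $\overline{C}_G$ of the reduced graphs by this rule and by isomorphisms. We get a space $\cO_{g,n}$ whose points are the isomorphism classes of pairs $(G,h)$. The graphs with all weights zero form an open subset $\cO^{pure}_{g,n}$. The facets of $C_G$ which lie in it correspond to the edges whose contraction creates no directed cycle. Hence its cellular cochain complex is $\HOGC^{g,n}$.

\subsection{A subdivision of the tropical moduli space}
Given $(G,h)\in\cO_{g,n}$, give each edge $x\to y$ the length $h(y)-h(x)$. Erase the bivalent sources of weight zero and forget the directions. The result is a stable tropical curve $X$. Let $x_i$ be the vertex of $X$ carrying the leg $i$, and let $m_i$ be the height of the vertex of $G$ carrying it. These two vertices differ when a source has been erased from that leg. Put $c_i=2m_i-h(x_i)$ and
\[
u_\theta(G,h)=\big(X,\,(1-\theta)c+\theta m\big)\in\Mt_{g,n}\times\R^n,\qquad 0\leq\theta\leq 1.
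\]
Each $u_\theta$ is linear on closed cones and compatible with contractions, so this is a continuous homotopy.

\begin{proposition}\label{prop:u}
The homotopy $u_\theta$ is proper, and $u:=u_0$ is a homeomorphism $\cO_{g,n}\to\Mt_{g,n}\times\R^n$. Its inverse is cellular and induces $F:\HOGC^{g,n}\to\HGC^{g,n}$ on the pure loci.
\end{proposition}

\begin{proof}
Suppose that the total length of $X$ and the numbers
\[
(1-\theta)c_i+\theta m_i=(2-\theta)m_i-(1-\theta)h(x_i)
\]
are bounded. A highest vertex of $G$ is a vertex of $X$ and carries some leg $i$. For this leg the displayed number is $h(x_i)$. So $h$ is bounded at one vertex of $X$, hence on all of $X$ away from the legs. The displayed formula then bounds every $m_i$. This proves properness.

To see that $u$ is bijective, regard $X$ as a metric space whose legs are half-lines $y_i(t)$, $t\geq 0$, starting at $x_i$. A preimage of $(X,c)$ is the same as a continuous function $h:X\to\R$ such that
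\begin{itemize}
\item[(i)] $h$ is piecewise linear with slopes $\pm1$;
\item[(ii)] at every point $h$ increases in some direction;
\item[(iii)] $h(y_i(t))=c_i+t$ for large $t$.
\end{itemize}
Indeed, by (ii) the break points inside edges and legs are local minima, and these are the erased sources. Put
\[
b_i(x)=\lim_{t\to\infty}\big(c_i+t-\dist(x,y_i(t))\big).
\]
Each $b_i$ satisfies (i) and (ii), and decreases along the other legs. So $\max_i b_i$ satisfies (i)--(iii). Conversely, let $h$ satisfy (i)--(iii). It is $1$-Lipschitz, so $h\geq b_i$ for all $i$. A maximal increasing path from $x$ runs off along some leg $i$, and measuring its length gives $h(x)\leq b_i(x)$. Hence $h=\max_ib_i$. So $u$ is a proper continuous bijection, and therefore a homeomorphism.

Let $H$ be a stable graph with zero weights. We have subdivided $\R_{>0}^{E(H)}\times\R^n$ into cones $C_G$, so $u^{-1}$ is cellular; the same holds for arbitrary weights. The unsubdivided edges and legs of $H$ correspond to the outputs of the vertices of $H$ in $G$. Thus $C_G$ has the top dimension $\#E(H)+n$ exactly when every vertex of $H$ has one output. This means that the unsubdivided edges and legs form a spanning forest with one leg in each component, directed towards that leg, and that all the others are replaced by $\leftarrow\!\bu\!\rightarrow$. The subdivision map $S$ on chains sends $H$ to the sum of these graphs with the induced orientations. This is the spanning forest formula whose dual defines $F$ in \cite{AWZ}.
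\end{proof}

We fix the sign conventions for $F$ by this description. It also gives a geometric proof that $F$ is a quasi-isomorphism, which is the even case of \cite[Theorem 2]{AWZ}.

\subsection{Graphs with one sink}
Let $\GC_1^{or,g}$ be the loop order $g$ part of $\GC^{or}_1$. Splitting a vertex never lowers the number of sinks. Hence there is a chain map of degree one
\[
q:\GC_1^{or,g}\lon\HOGC^{g,1},
\]
which kills the graphs with several sinks and attaches a leg to the sink of any other graph.

\begin{proposition}\label{prop:sink}
For $g\geq 2$ the map $q$ is injective in cohomology.
\end{proposition}

This can be extracted from \cite[Theorem 3]{AWZ} and \cite{TW2}. We give a direct proof, which uses \v{Z}ivkovi\'c's filtration and a version of his weighted spanning tree map \cite{Z}.

\begin{proof}
We work with the dual chain complexes, whose differentials contract edges. Let $\mathsf O$ be the one dual to $\GC_1^{or,g}$. Let $\mathsf G$ be spanned by the connected, at least trivalent graphs of loop order $g$, with edges ordered up to sign and with tadpoles allowed. For such a graph $H$ and a vertex $x$ of valency $|x|$, let $H_x$ be $H$ with a leg attached at $x$. The number $|x|-2$ is additive under edge contraction. Therefore
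\[
f:\mathsf G\lon\mathsf O,\qquad f(H)=\sum_{x\in V(H)}(|x|-2)\,q^*S(H_x),
\]
is a chain map. It factors through $q^*$, so it suffices to prove that $f$ is a quasi-isomorphism.

Filter both complexes by the number of at least trivalent vertices. This filtration is finite. The graded differential on $\mathsf G$ is zero, and $\mathrm{gr}\,\mathsf O=\bigoplus_H D(H)_{\Aut H}$. Here $D(H)$ is spanned by the ways of replacing each edge of $H$ by a path with alternating directions, without creating a directed cycle. Its differential contracts an end edge of a path of length $\geq 2$.

Let $D'(H)\subset D(H)$ be the subcomplex in which every path has length one or equals $\leftarrow\!\bu\!\rightarrow$. This inclusion is a quasi-isomorphism. To see this, filter by the number of paths of length $\geq 2$. No directed cycle uses such a path. So the graded complex is a sum of tensor powers of the complex of alternating paths of length $\geq 2$. That complex has dimension two in each length. Each basis element of length $\geq 3$ has non-zero boundary, so all these differentials have rank one. Its homology is thus spanned by $\leftarrow\!\bu\!\rightarrow$, as required.

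Now consider
\[
P_H=\big\{(\ell,h)\in\R_{>0}^{E(H)}\times\R^{V(H)}\ :\ |h(x)-h(y)|\leq\ell_e\ \text{ for each edge } e=xy\big\}.
\]
Given a point of $P_H$, direct upwards the edges on which equality holds. On each other edge insert a source of height $\frac12(h(x)+h(y)-\ell_e)$. This identifies the faces of $P_H$ with the cones of height functions of the generators of $D'(H)$. So $D'(H)$ is the Borel--Moore cellular complex of $P_H$.

The projection $P_H\to\R_{>0}^{E(H)}\times\R$ which records $\ell$ and the mean value of $h$ is proper and has convex fibres. For a vertex $x$ put
\[
\sigma_x:\R_{>0}^{E(H)}\times\R\lon P_H,\qquad \sigma_x(\ell,c)=\big(\ell,\ c-\dist_\ell(x,\cdot)\big).
\]
Its composite with the projection has the form $(\ell,c)\mapsto(\ell,c-a(\ell))$, an orientation preserving homeomorphism. So the projection has a section, and linear interpolation in the fibres makes it a proper homotopy equivalence. Hence $D'(H)$ has one-dimensional homology, and all the $\sigma_x$ send the fundamental cycle to the same generator. By the proof of Proposition \ref{prop:u}, the image of that cycle under $\sigma_x$ is $q^*S(H_x)$.

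Since $\sum_x(|x|-2)=2g-2\neq 0$, the sum defining $f(H)$ generates the homology of $D(H)$. The construction is $\Aut H$-equivariant. Taking coinvariants shows that $\mathrm{gr}\,f$, and hence $f$, is a quasi-isomorphism.
\end{proof}

\section{\bf The Reeb graph of a metric ribbon graph}\label{sec:reeb}

\subsection{The Reeb map}
Write a point of $\cR_{g,n}$ as $(\Ga,t)$, where $t_e$ is the logarithm of the length of the edge $e$. Let $a_1<\dots<a_r$ be the values of $t$. Let $\Ga_j$ consist of all the vertices and of the edges with $t_e\leq a_j$, and let $\Ga_0=V(\Ga)$. In the surface $C$ choose closed regular neighbourhoods $\Sigma_j$ of $\Ga_j$, each in the interior of the next.

The {\em full Reeb graph} has a vertex of height $a_j$ for each component of the layer $\Sigma_j\setminus\mathrm{int}\,\Sigma_{j-1}$, weighted by the genus of that component. Its edges are the circles of $\partial\Sigma_j$ for $0<j<r$, directed upwards. Its input legs are the circles of $\partial\Sigma_0$, and its $n$ output legs are the circles of $\partial\Sigma_r$. Every vertex has an output, because a layer is a collar with $1$-handles attached.

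To {\em reduce} this graph, remove the input legs and then apply the following moves as long as possible:
\begin{itemize}
\item[(R1)] delete a weight zero vertex of type $(0,1)$ together with its edge;
\item[(R2)] erase a weight zero vertex of type $(1,1)$, joining its input to its output.
\end{itemize}
The result does not depend on the order of the moves. It is a point $\Phi(\Ga,t)\in\cO_{g,n}$. A vertex with two or more outputs always survives. An edge deleted by (R1) is a circle bounding a disc component of some $\Sigma_j$, that is, a neighbourhood of a tree component of $\Ga_j$.

\begin{proposition}\label{prop:Phi}
The map $\Phi:\cR_{g,n}\to\cO_{g,n}$ is continuous, proper and cellular. The height $m_i$ of the vertex of $\Phi(\Ga,t)$ carrying the leg $i$ is the maximum of $t_e$ over the edges of the $i$-th boundary.
\end{proposition}

\begin{proof}
Order the edges $e_1,\dots,e_k$ of $\Ga$. Consider the {\em chamber} $-\infty\leq t_1\leq\dots\leq t_k<\infty$, where the edges with $t_j=-\infty$ must form a forest. The space $\cR_{g,n}$ is a quotient of a finite union of chambers.

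In the interior of the chamber, the $j$-th layer consists of annuli and of one pair of pants containing the handle $e_j$. We call the corresponding vertex $j$. It has type $(2,1)$ if $e_j$ joins two different boundary circles and type $(1,2)$ otherwise. The annuli disappear under reduction. So the reduced graph $G$ is constant on the interior, its vertex set is a subset $J\subset\{1,\dots,k\}$, and
\begin{equation}\label{linear}
\Phi(\Ga,t)=(t_j)_{j\in J}\in\overline C_G.
\end{equation}

We claim that \eqref{linear} holds on the whole chamber. Suppose first that $t_1=\dots=t_l=-\infty$. Then $\Sigma_l$ is a union of discs and serves as $\Sigma_0$ for the contracted ribbon graph. The first $l$ layers are deleted by (R1), so they do not affect the result. Suppose next that some finite $t_j$ coincide. Then consecutive layers merge, which contracts the level edges of the full Reeb graph. Contraction of level edges commutes with reduction. Indeed, a move at a vertex incident to a level edge does not change the contracted graph, and a move at any other vertex induces the same move on it; moreover a contraction of a reduced graph is reduced. This proves the claim. Hence $\Phi$ is continuous, and it preserves skeleta because $\#J\leq k$.

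Let $e_j$ be the last edge on the $i$-th boundary. That boundary is an output circle of the vertex $j$, and no later edge is attached to it. Suppose $j\notin J$. Then $j$ has type $(2,1)$, and one of its input circles surrounds a tree component $T$ of $\Ga_{j-1}$. All the corners of $\Ga_j$ at vertices of $T$ lie on the $i$-th boundary. So $T$ is attached to the rest of $\Ga$ by $e_j$ alone, and $\Ga$ has a univalent vertex. This contradiction shows that $j\in J$, and it proves the formula for $m_i$. In particular $k\in J$.

Let $j_0$ be the first index for which $e_1,\dots,e_{j_0}$ contain a cycle. The vertex $j_0$ has type $(1,2)$, so $j_0\in J$. If all the heights of $\Phi(\Ga,t)$ lie in $[-A,A]$, then $t_{j_0}\geq -A$ and $t_k\leq A$. These inequalities define a compact subset of the chamber. So $\Phi$ is proper.
\end{proof}

\subsection{The induced map on cochains}

\begin{proposition}\label{prop:cochains}
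The restriction of $\Phi^*$ to $\HOGC^{g,n}$ is $\psi$.
\end{proposition}

\begin{proof}
Let $G$ be a generator with $k$ vertices. Choose $h\in C_G$ with distinct values, and orient $G$ by ordering its vertices by height. Let $\Ga$ have $k$ edges. By \S\ref{sub:cells}, $\langle\Ga,\Phi^*G\rangle$ counts the pairs consisting of a point $t$ and an isomorphism $\Phi(\Ga,t)\cong(G,h)$.

Such a $t$ takes the $k$ values of $h$, so it amounts to an ordering of the edges. All the $k$ trivalent vertices of the full Reeb graph must survive. This happens exactly when, after the annuli are erased, every input leg enters a vertex of type $(1,2)$. So $\Phi^*G=0$ unless the vertices of $G$ have types $(0,2)$, $(1,2)$ and $(2,1)$. In the remaining case we are counting the pairs
\begin{equation}\label{pairs}
\big(\text{an ordering of }E(\Ga),\ \text{an order preserving isomorphism of its trivalent Reeb graph with }\hat G\big).
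\end{equation}
By \eqref{linear}, the local degree of a pair is the sign of its ordering.

Now compute $s(\hat G)$ by composing the vertices of $\hat G$ in order of height. We start with one isolated ribbon vertex for each input. By the definition of composition in $\RGra_0$, a bracket adds an edge between two specified boundaries in all ways. A cobracket adds an edge with both ends on a specified boundary in all ways, together with a labelling of the two new boundaries by its outputs. The terms are thus ribbon graphs equipped with data \eqref{pairs}. Generators and edges both have degree one, so each term is oriented by its ordering.

A component with at least one edge has no non-trivial automorphism preserving these data, at any stage of the construction. Such an automorphism would flip an edge, and so would exchange the two inputs of the corresponding bracket or the two outputs of the corresponding cobracket. By induction on the number of edges, each isomorphism class of graphs with data \eqref{pairs} therefore occurs exactly once in $s(\hat G)$. Since $\Aut\Ga$ acts freely on the data, $\langle\Ga,s(\hat G)\rangle$ is the signed number of pairs \eqref{pairs}.
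\end{proof}

\subsection{Comparison with hyperbolic geometry}
Let $X(\Ga,t)\in\Mt_{g,n}$ be the first component of $u\Phi(\Ga,t)$. Each edge of this tropical curve is a chain of circles from the various $\partial\Sigma_j$, in which consecutive circles cobound annuli in $C$. The edge thus determines an isotopy class $\ga$. Its length $w_\ga$ is the sum of the numbers $a_{j+1}-a_j$ over the circles of the chain. Cutting $C$ along one circle from each chain gives a decomposition with stable dual graph. So $X(\Ga,t)$ is the dual graph of a weighted multicurve $\sum w_\ga\ga$ on $C$.

\begin{lemma}\label{lem:short}
There is a constant $K=K(g,n,\varepsilon)$ such that $w_\ga>K$ implies $l_C(\ga)<\varepsilon$.
\end{lemma}

\begin{proof}
There are at most $N$ layers, and each $\partial\Sigma_j$ has at most $2N$ circles. If $w_\ga>K$, then $\ga$ is isotopic to a circle of some $\partial\Sigma_j$ with $a_{j+1}-a_j>K/(2N^2)$. Put $\alpha=e^{a_j}$ and $\beta=e^{a_{j+1}}$; we may assume $\beta>2\alpha$. The edges of $\Ga_j$ have length $\leq\alpha$, and all other edges have length $\geq\beta$.

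Write the points of the flat cylinders as $(x,y)$, where $x$ is the foot point in $\Ga$ and $y\geq 0$. Put
\[
\varphi(x,y)=\max\big(y,\ \dist_\Ga(x,\Ga_j)\big).
\]
This function on $C$ is piecewise linear, with $|\nabla\varphi|=1$ almost everywhere. For $0<z<\beta/2$ the set $\{\varphi\leq z\}$ is a regular neighbourhood of $\Ga_j$. So one component $A$ of $\{\alpha<\varphi<\beta/2\}$ is an annulus foliated by level curves isotopic to $\ga$.

The horizontal parts of $\{\varphi=z\}$ have total length at most $2(N\alpha+2Nz)$, and the vertical parts at most $4Nz$. For $z\geq\alpha$ the total is at most $10Nz$. Let $\omega$ be a conformal factor on $A$ for which each level curve has length $\geq 1$. The Cauchy--Schwarz inequality gives $\int_{A\cap\{\varphi=z\}}\omega^2\,ds\geq 1/(10Nz)$. Integrating over $z$ and taking the infimum over $\omega$, we obtain
\[
\mathrm{Mod}(A)\ \geq\ \frac{1}{10N}\log\frac{\beta}{2\alpha}\ \geq\ \frac1{10N}\Big(\frac K{2N^2}-\log 2\Big).
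\]
The annulus $A$ lifts to the annular cover of $C$ associated with $\ga$, whose modulus is $\pi/l_C(\ga)$. Hence $l_C(\ga)\leq\pi/\mathrm{Mod}(A)$, which is less than $\varepsilon$ for large $K$.
\end{proof}

\begin{proposition}\label{prop:homotopy}
Under \eqref{strebel}, the map $u\circ\Phi$ is properly homotopic to
\[
\lambda\times\log:\ \cM_{g,n}\times\R^n_{>0}\lon\Mt_{g,n}\times\R^n.
\]
\end{proposition}

\begin{proof}
The maps $u_\theta\Phi$ give a proper homotopy from $u\Phi$ to $(X,m)$. By Proposition \ref{prop:Phi} we have $0\leq\log p_i-m_i\leq\log 2N$. So the linear homotopy from $(X,m)$ to $(X,\log p)$ is proper.

Next replace each $w_\ga$ by $\max(0,w_\ga-\theta K)$, $0\leq\theta\leq 1$. This changes the total length of the tropical curve by a bounded amount. So it is a proper homotopy, and we call its end $(X^K,\log p)$.

By Lemma \ref{lem:short}, the multicurve $X^K$ is supported on geodesics of length $<\varepsilon$. These are pairwise disjoint. Hence
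\[
(1-\theta)X^K+\theta\lambda(C)
\]
is a weighted multicurve on $C$. On each chamber the marking of $C$ is fixed, the coefficients are continuous, and locally only finitely many curves occur. The formula does not depend on the chamber, so it defines a continuous homotopy on $\cR_{g,n}$. If the total length of this multicurve is at most $B$, then one of $X^K$ and $\lambda(C)$ has total length at most $B$. Both $(X^K,\log p)$ and $(\lambda,\log p)$ are proper, so the last homotopy is proper too.
\end{proof}

\section{\bf Twisting by theta graphs and by tripods}\label{sec:odd}

In this section $\fd=\fd_{0,1}$. An element of $\fd(\LB_{1,1})$ or $\fd(\RGra_1)$ with $v$ inputs has degree $v-1$. Both Lie algebras are products of components of {\em type} $(g,n)$, where $g$ is the genus and $n$ is the number of outputs. The bracket is additive in $(g,n-1)$, and $s:\fd(\LB_{1,1})\to\fd(\RGra_1)$ preserves types.

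Let $\mu$ denote the Lie bracket generator of $\LB_{1,1}$, and also its image under $s$. It is a Maurer--Cartan element of type $(0,1)$, and $(\fd(\RGra_1),[\mu,-])=(\RGC_{odd},\delta)$. For a dg Lie algebra graded by types, let $\fn$ be the pronilpotent subalgebra formed by the types $(0,n)$ with $n\geq 3$ odd.

The morphism $s^\Theta$ of \cite[\S 4.3.3]{MW} corresponds to a Maurer--Cartan element $\mu+\Theta$ with $\Theta\in\fn$. The component $\Theta_n$ of type $(0,n)$ is a non-zero multiple of the planar graph with two vertices and $n$ parallel edges. By definition $\Delta_3=[\Theta,-]$.

\subsection{Two facts about oriented graph cocycles}

\begin{lemma}\label{lem:gauge}
Let $\ga\in\GC_2^{or}$ be a cocycle. Let $\pi\in\mu+\fn$ be a Maurer--Cartan element of $\fd(\RGra_1)$, and let $\xi\in\fn$ have degree zero. Then $e^{-\ad\xi}Q_\ga(e^{\ad\xi}\pi)$ and $Q_\ga(\pi)$ are cohomologous for the differential $[\pi,-]$.
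\end{lemma}

\begin{proof}
We may assume that all the graphs in $\ga$ have $r$ vertices. Put $\pi_t=e^{t\ad\xi}\pi$. Evaluate the Chevalley--Eilenberg cocycle equation for $\ga$ on $(\xi,\pi_t,\dots,\pi_t)$. As $[\pi_t,\pi_t]=0$, it reads
\[
\frac{d}{dt}Q_\ga(\pi_t)-[\xi,Q_\ga(\pi_t)]=\pm\frac1{(r-1)!}\big[\pi_t,\ \ga(\xi,\pi_t,\dots,\pi_t)\big].
\]
Apply $e^{-t\ad\xi}$ and integrate over $[0,1]$. All terms are polynomial in $t$ in each type.
\end{proof}

\begin{lemma}\label{lem:bound}
In loop order $g\geq 1$ one has $H^k(\GC_2^{or})=0$ for $k<g-1$.
\end{lemma}

\begin{proof}
By \cite{MW2} (see \cite[\S 2.7.1]{MW}), this group is the genus $g$ part of $H^{k+1}(\Def(\HoLB_{0,1}\to\widehat{\LB}_{0,1}))$. A trivalent graph of genus $g$ in $\LB_{0,1}(n,v)$ contains $g+n-1$ cobrackets. These have degree $1$ and the brackets have degree $0$. So its degree in the deformation complex is $(g+n-1)+(v-1)\geq g$.
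\end{proof}

\subsection{A factorization through ordinary Lie bialgebras}
We use the dg Lie algebras $\HGC_{1,2}$ and $\HOGC_{1,3}$ of \cite{AWZ}. They are obtained from the complexes $\HGC^{g,n}$ and $\HOGC^{g,n}$ by (skew)symmetrizing the hairs and shifting degrees. Their brackets attach a hair of one graph to a vertex of the other. They are graded by types, with $n$ the number of hairs. We need three known results.

\begin{itemize}
\item[(A)] \cite[Theorem 3]{AWZ}. The spanning forest map $F:\HOGC_{1,3}\to\HGC_{1,2}$ is a type preserving quasi-isomorphism of dg Lie algebras.

\item[(B)] \cite[Proposition 9]{AWZ}, combined with the Koszulness of $\LB_{1,1}$. Attach input legs to an oriented hairy graph in all ways, and project from $\HoLB_{1,1}$ to $\LB_{1,1}$. The resulting map
\[
a:\HOGC_{1,3}\lon(\fd(\LB_{1,1}),[\mu,-])
\]
is a quasi-isomorphism in each type with $2g+n\geq 3$.

\item[(C)] \cite{TW1}, see also \cite[Theorem 1.2]{W3}. There is a Maurer--Cartan element $T\in\HGC_{1,2}$ which is a series of corollas with $3,5,7,\dots$ hairs, all with non-zero coefficients. Attaching hairs to a graph induces, in each loop order $g\geq 1$, an isomorphism
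\[
H^{j-1}(\GC^2_2)\cong H^j(\HGC_{1,2},\delta+[T,-]).
\]
\end{itemize}
In \cite{AWZ} the statement (B) is given for labelled outputs and for $\LB_{0,0}$. After a suspension the generators of $\HoLB_{1,1}$ and $\HoLB_{0,0}$ differ only by even degree shifts, so the form above follows by taking invariants. The map $a$ respects brackets: since inputs are attached in all ways, gluing an output to an input is the same as attaching a hair to a vertex.

\begin{proposition}\label{prop:factor}
There is a Maurer--Cartan element $\mu+\tau\in\fd(\LB_{1,1})$ with $\tau\in\fn$ such that:
\begin{itemize}
\item[(i)] the genus $g$ part of $H(\fd(\LB_{1,1}),[\mu+\tau,-])$ lies in degrees $\leq g-2$ if $g\geq 2$, and in even degrees if $g=1$;
\item[(ii)] $s(\mu+\tau)=e^{\ad\xi}(\mu+\Theta)$ for some $\xi\in\fn\subset\fd(\RGra_1)$ of degree zero.
\end{itemize}
\end{proposition}

\begin{proof}
By (A) and the Goldman--Millson theorem \cite{GM}, applied to the subalgebras $\fn$, there is a Maurer--Cartan element $T'\in\fn\subset\HOGC_{1,3}$ with $F(T')$ gauge equivalent to $T$. Put $\tau=a(T')$. The filtration by $n$ is complete and twisting does not change the associated graded complexes. So $F$ and $a$ remain quasi-isomorphisms after twisting, in each genus $g\geq 1$. By (C), the cohomology in (i) is the loop order $g$ part of $H^{\bu-1}(\GC_2^2)$.

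For $g\geq 2$ the latter is computed by at least trivalent graphs \cite{W1}. Such a graph has $v\leq 2g-2$ vertices, and its degree in $\GC_2^2$ is $v-g-1\leq g-3$. For $g=1$ it is spanned by the loops $L_r$ with $r\equiv 1\bmod 4$, which have the odd degree $r-2$. This proves (i).

Property (i) persists if each $\tau_n$ is multiplied by $z^{(n-1)/2}$, for any $z\in\K^\times$. Indeed, the Maurer--Cartan equation is preserved, and multiplication by $z^{\lfloor n/2\rfloor}$ in type $(g,n)$ identifies the two twisted complexes.

For (ii) we first compute $s(\tau_3)$. The tripod represents a non-zero class, so $\tau_3\neq 0$ by (A) and (B). It is the image under $a$ of a combination of oriented trees with three hairs, and it has two inputs. A contributing tree has vertices of types $(0,2)$, $(1,2)$, $(2,1)$ only, and exactly two sources. There is just one such tree: two bivalent sources, each carrying a hair and each feeding a vertex of type $(2,1)$ which carries the third hair. Thus $s(\tau_3)$ is a non-zero multiple of the dumbbell, the graph formed by two loops joined by an edge.

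The at least trivalent part of $(\RGC_{odd},\delta)$ is a direct summand. In type $(0,3)$ it has a basis consisting of the figure eight in degree $0$, and of the dumbbell and the theta graph in degree $1$. (The automorphisms exchanging the two vertices reverse an odd number of edges, so they act trivially.) The two splittings of the vertex of the figure eight give the dumbbell and the theta graph. So these two graphs represent non-zero proportional classes. After rescaling $\tau$ as above, we may assume that $s(\tau_3)-\Theta_3$ is $\delta$-exact.

In type $(0,n)$ with $n\geq 5$ we have $H^1(\RGC_{odd},\delta)=0$. Indeed, graphs with a vertex of valency $\leq 2$ contribute only the loop classes, which have type $(0,2)$ \cite[\S 4.3.2]{MW}. An at least trivalent graph of degree $1$ has two vertices and $n$ edges, so the group in question is the $\bS_n$-invariant part of $H_c^0(\cM_{0,n})=0$.

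Suppose that $s(\tau)$ and a gauge transform of $\Theta$ agree in the types $(0,n')$ with $n'<n$. Their difference in type $(0,n)$ is a cocycle. By the last two paragraphs it is exact, and a gauge transformation of type $(0,n)$ removes it. The product of these transformations for $n=3,5,7,\dots$ converges, which proves (ii).
\end{proof}

\section{\bf Proofs of the main Theorems}

\subsection{Proof of Theorem \ref{thm:labelled}}
Regard $\HOGC^{g,n}$ and $\HGC^{g,n}$ as subcomplexes of the cellular cochains of $\cO_{g,n}$ and $\Mt_{g,n}\times\R^n$. By Propositions \ref{prop:cochains}, \ref{prop:u} and \ref{prop:homotopy}, in cohomology we have
\[
\psi=\Phi^*=(u\Phi)^*\circ(u^{-1})^*=(\lambda\times\log)^*\circ F.
\]
By Lemma \ref{lem:lambda} the last map is $\pm\kappa\circ F$. For $(g,n)\neq(1,1)$ the map $\kappa$ is an isomorphism onto $W_0$ by \eqref{cgp}, and $F$ is an isomorphism. \hfill$\Box$

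\subsection{Proof of Theorem \ref{thm:even}}
Since $\rho$ takes loop order to genus, we may treat each loop order $g$ separately.

Let $g\geq 2$. The operator $\Delta_1$ raises the number of boundaries, and the at least trivalent graphs form a direct summand of $(\RGC,\delta)$. So the projection
\[
\mathrm{pr}:(\RGC,\delta+\Delta_1)\lon(\RGC^{g,1},\delta)
\]
is a chain map. In \eqref{Q} every sink of $\ga$ must receive an output leg. A term with one boundary therefore arises only when $\ga$ has a single sink and the only output leg is attached there. Hence the composite of \eqref{Q} with $\mathrm{pr}$ is $\psi\circ q$, up to a non-zero normalization in each degree. In cohomology $q$ is injective by Proposition \ref{prop:sink}, and $\psi$ is injective by Theorem \ref{thm:labelled}. So $\mathrm{pr}\circ\rho$ is injective, and so is $\rho$.

In loop order one, $H(\GC_0^2)$ has the basis $L_{4k+1}$, $k\geq 0$, and these classes have distinct degrees. By \cite[Proposition 7.4.1]{MW}, $\rho(L_{4k+1})$ is represented by the torus graph $T_{2k+1}$, a cycle of $2k+1$ edges with a transverse loop at each vertex. The proof given there constructs a cycle of the dual complex in which this graph has a non-zero coefficient. So the class is non-zero whenever the graph itself is non-zero in $\RGC$.

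For $k\geq 1$ the automorphism group of $T_{2k+1}$ is dihedral. A generating rotation acts on the edges by two cycles of equal length, and a reflection by $2k$ transpositions. Both are even, so $T_{2k+1}\neq 0$. The case $k=0$ has to be excluded from that proposition: $T_1$ has an additional automorphism exchanging its two edges, and it vanishes \cite[\S 4.2.1(i)]{MW}. Thus $\ker\rho=\K L_1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:odd} and Corollary \ref{cor:stable}}
Let $\ga\in\GC_2^{or}$ represent a non-zero class of degree $k$ and loop order $g\geq 1$. Take $\tau$ and $\xi$ as in Proposition \ref{prop:factor}. Then $Q_\ga(\mu+\tau)$ is a cocycle of genus $g$ and degree $k+1$ in $(\fd(\LB_{1,1}),[\mu+\tau,-])$.

If $g\geq 2$, then $k+1\geq g$ by Lemma \ref{lem:bound}. If $g=1$, then $\ga$ corresponds to a loop $L_r\in\GC_1^2$ with $r\equiv 3\bmod 4$, and $k+1=r$ is odd. In both cases the cocycle is exact by Proposition \ref{prop:factor}(i).

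By naturality of \eqref{Q}, the element
\[
Q_\ga\big(e^{\ad\xi}(\mu+\Theta)\big)=s\big(Q_\ga(\mu+\tau)\big)
\]
is exact for the differential $[e^{\ad\xi}(\mu+\Theta),-]$. Applying $e^{-\ad\xi}$ and Lemma \ref{lem:gauge}, we find that $Q_\ga(\mu+\Theta)$ is exact for $\delta+\Delta_3$. So $\rho_{odd}=0$.

Corollary \ref{cor:stable} now follows from the exactness of \eqref{les} and of its odd analogue. \hfill$\Box$

\begin{thebibliography}{CGP2}

\bibitem[AWZ]{AWZ} A.~Andersson, T.~Willwacher and M.~\v{Z}ivkovi\'c, {\em Oriented hairy graphs and moduli spaces of curves}, arXiv:2005.00439.

\bibitem[AZ]{AZ} A.~Andersson and M.~\v{Z}ivkovi\'c, {\em Hairy graphs to ribbon graphs via a fixed source graph complex}, arXiv:1912.09438.

\bibitem[BE]{BE} B.~H.~Bowditch and D.~B.~A.~Epstein, {\em Natural triangulations associated to a surface}, Topology {\bf 27} (1988).

\bibitem[CGP1]{CGP1} M.~Chan, S.~Galatius and S.~Payne, {\em Tropical curves, graph complexes, and top weight cohomology of $\cM_g$}, J. Amer. Math. Soc. {\bf 34} (2021).

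\bibitem[CGP2]{CGP2} M.~Chan, S.~Galatius and S.~Payne, {\em Topology of moduli spaces of tropical curves with marked points}, in: Facets of Algebraic Geometry I, Cambridge Univ. Press, 2022.

\bibitem[De]{De} P.~Deligne, {\em Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES {\bf 40} (1971) and {\bf 44} (1974).

\bibitem[GM]{GM} W.~Goldman and J.~Millson, {\em The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES {\bf 67} (1988).

\bibitem[HK]{HK} J.~H.~Hubbard and S.~Koch, {\em An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. {\bf 98} (2014).

\bibitem[Ka1]{Ka1} A.~Kalugin, {\em On the Caldararu and Willwacher conjectures}, arXiv:2205.00854.

\bibitem[Ka2]{Ka2} A.~Kalugin, {\em Oriented Getzler--Kapranov complexes and framed curves}, arXiv:2210.16267.

\bibitem[Ko]{Ko} M.~Kontsevich, {\em Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. {\bf 147} (1992).

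\bibitem[Lo]{Lo} E.~Looijenga, {\em Cellular decompositions of compactified moduli spaces of pointed curves}, in: The Moduli Space of Curves, Progr. Math. {\bf 129}, Birkh\"auser, 1995.

\bibitem[MW]{MW} S.~Merkulov and T.~Willwacher, {\em Props of ribbon graphs, involutive Lie bialgebras and moduli spaces of curves}, arXiv:1511.07808.

\bibitem[MW2]{MW2} S.~Merkulov and T.~Willwacher, {\em Deformation theory of Lie bialgebra properads}, arXiv:1512.05252.

\bibitem[St]{St} K.~Strebel, {\em Quadratic Differentials}, Springer, 1984.

\bibitem[TW1]{TW1} V.~Turchin and T.~Willwacher, {\em Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. {\bf 140} (2018).

\bibitem[TW2]{TW2} V.~Turchin and T.~Willwacher, {\em Commutative hairy graphs and representations of $Out(F_r)$}, J. Topol. {\bf 10} (2017).

\bibitem[W1]{W1} T.~Willwacher, {\em M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. {\bf 200} (2015).

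\bibitem[W2]{W2} T.~Willwacher, {\em The oriented graph complexes}, Comm. Math. Phys. {\bf 334} (2015).

\bibitem[W3]{W3} T.~Willwacher, {\em Pre-Lie pairs and triviality of the Lie bracket on the twisted hairy graph complexes}, arXiv:1702.04504.

\bibitem[Z]{Z} M.~\v{Z}ivkovi\'c, {\em Multi-directed graph complexes and quasi-isomorphisms between them I: oriented graphs}, Higher Structures {\bf 4} (2020).

\end{thebibliography}

\end{document}
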